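\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\hf}{\tfrac12}
\newcommand{\expe}[1]{\mathbf{e}\!\left(#1\right)}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Erf}{Erf}

\begin{document}

\title[Conformal theta series]{Conformal theta series and derivatives of error functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandrov, Banerjee, Manschot and Pioline proved that certain holomorphic theta series of signature $(2,n-2)$ become modular when products of signs are replaced by double error functions. We give a short proof of their theorem from Gaussian integrals and Poisson summation. Differentiating the double error function once with respect to each of its two vectors leaves a polynomial times a Gaussian, so the completed series is an average of Siegel theta series. The proof needs only the hypotheses for the convergence of the holomorphic series, and carries over to any signature.
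\end{abstract}

\maketitle

\section{Introduction}

The theta series of a definite lattice is both holomorphic and modular. For an indefinite lattice one of these properties must usually be given up. Restricting the sum to a cone preserves holomorphy \cite{GZ}, and Zwegers \cite{Zwe} showed in Lorentzian signature that modularity returns when the signs which cut out the cone are replaced by error functions. Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP} extended this to the `conformal' signature $(2,n-2)$.\footnote{We keep their conventions. Theta series converge for negative definite forms, and vectors of positive norm are called time-like. Numbered references to \cite{ABMP} and \cite{FK1} follow the arXiv versions.} Given four vectors $C_1,C_1',C_2,C_2'$, they consider the kernels
\begin{align}
\Phi_2(x)&=\tfrac14\bigl[\sign B(C_1,x)-\sign B(C_1',x)\bigr]\bigl[\sign B(C_2,x)-\sign B(C_2',x)\bigr],\label{Phi}\\
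\widehat\Phi_2(x)&=\tfrac14\bigl[E_2(C_1,C_2;x)-E_2(C_1,C_2';x)-E_2(C_1',C_2;x)+E_2(C_1',C_2';x)\bigr],\label{Phihat}
\end{align}
where $B$ is the bilinear form and $E_2$ is the double error function. Their main result \cite[Thms.~4.1 and 4.2]{ABMP} says that, under suitable inequalities on the four vectors, $\Phi_2$ gives a convergent holomorphic theta series and $\widehat\Phi_2$ gives a Jacobi form of weight $\frac n2$ with an explicit shadow.

The difficulty is that each term of \eqref{Phihat} gives a divergent series on its own, so a cancellation has to be exhibited. In this note it comes from the fundamental theorem of calculus. The bracket in \eqref{Phihat} is the integral over the unit square of
\[
\pa_{s_1}\pa_{s_2}\,E_2\bigl((1-s_1)C_1+s_1C_1',\ (1-s_2)C_2+s_2C_2';\,x\bigr).
\]
Each derivative removes one sign function from $E_2$, and what remains is the kernel of a Siegel theta series. Convergence and modularity of the completion follow together.

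We prove both theorems in full. The additional hypotheses of the second one are not needed, and we show that they follow from those of the first, as was observed numerically in \cite[Rem.~4.3]{ABMP}. We do not treat the degenerate configurations of \cite[\S\S4.2--4.4]{ABMP}, which lie outside these two theorems.

\subsection{Earlier proofs}
The proof in \cite{ABMP} introduces a complementary function $M_2$ by a contour integral and studies its jumps and its decay. It then splits $\widehat\Phi_2-\Phi_2$ into eight discontinuous pieces, bounds these separately, and applies Vign\'eras' theorem \cite{Vig}. Nazaroglu \cite{Naz} carried this out in any signature. Westerholt-Raum \cite{WR} replaced the contour integrals by a Euclidean decomposition, again followed by Vign\'eras' theorem. Zhang \cite{Zha} gave an elementary treatment of convergence for the holomorphic series.

The closest work to ours is that of Kudla \cite{Kud} and of Funke and Kudla \cite{FK1,FK2}. They identify $\widehat\Phi_2$ with an integral of the Kudla--Millson form \cite{KM}. The square of planes used below comes from \cite{Kud}, and our formula \eqref{key} is, up to conventions, Theorem~A of that paper. Their route to it starts from the differential form and applies Stokes' theorem to a singular primitive. The singularity is handled by excision or by a linking number, and the boundary terms are matched with $E_2$ through identities from \cite{ABMP} or \cite{Naz}.

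Our contribution is to start from $E_2$ and differentiate. The formula then reduces to one integration by parts in each variable (Proposition~\ref{prop:der}). No complementary error function, differential form or singular primitive appears, and there is no distinction between generic and non-generic $x$. Differentiating a Gaussian orthant integral through its Fourier transform is an old device in probability, going back to Plackett \cite{Pla} and Price \cite{Pri}. The Fourier transform of the error functions is also used, for other purposes, in \cite{ABMP,Naz}.

\subsection{Outline}
In \S\ref{sec:poisson} we prove the classical transformation law of Siegel theta series, so that no modularity criterion has to be quoted. In \S\ref{sec:error} we differentiate $E_2$, and in \S\ref{sec:conf} we deduce the two theorems. In \S\ref{sec:gen} we pass to arbitrary signature and compare the various hypotheses.

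\section{Poisson summation and Siegel theta series}\label{sec:poisson}

In this section we state a Fourier condition on a kernel which makes its theta series modular, and check it for some Gaussian kernels. The material is standard \cite{Sie,Vig,Bor}.

\subsection{Admissible kernels}
Let $\Lambda$ be a lattice with an integral bilinear form $B$ of signature $(r,n-r)$. Put $Q(x)=B(x,x)$ and $V=\Lambda\otimes\IR$. Fix $p\in\Lambda$ with $Q(l)+B(l,p)\in2\IZ$ for all $l\in\Lambda$. We write $\expe{t}=e^{2\pi\I t}$ and $\tau=\tau_1+\I\tau_2\in\IH$, and set $\sign 0=0$. Lebesgue measure on a non-degenerate subspace of $V$ is normalized so that an orthogonal basis with norms $\pm1$ spans unit volume. The Fourier transform is
\[
\mathcal Ff(y)=\int_Vf(x)\,\expe{-B(x,y)}\de x .
\]
For a function $\Phi$ on $V$, and for $\mu\in\Lambda^*/\Lambda$, $b,c\in V$ and $\lambda\in\IZ$, let
\begin{equation}\label{theta}
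\begin{split}
\Phi^\tau(x)&=\Phi(\sqrt{2\tau_2}\,x)\,\expe{-\tfrac\tau2Q(x)},\\
\vartheta_\mu[\Phi,\lambda](\tau,b,c)&=\tau_2^{-\lambda/2}\sum_{k\in\Lambda+\mu+\frac12p}\expe{\hf B(k,p)+B(c,k+\hf b)}\Phi^\tau(k+b).
\end{split}
\end{equation}

\begin{definition}
The kernel $\Phi$ is \emph{admissible} if
\begin{itemize}
\item[a)] $\Phi\,e^{\frac\pi2Q}$ is a Schwartz function;
\item[b)] $\mathcal F\Phi^{-1/\tau}=\I^r(-\I\tau)^{n/2}\,\Phi^\tau$ for all $\tau\in\IH$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:poisson}
If $\Phi$ is admissible, then $\vartheta_\mu=\vartheta_\mu[\Phi,0]$ converges absolutely and is a vector-valued Jacobi form of weight $(\frac n2,0)$. That is, for $l\in\Lambda$,
\begin{equation}\label{laws}
\begin{split}
\vartheta_\mu(\tau,b+l,c)&=(-1)^{B(l,p)}\,\expe{-\hf B(c,l)}\vartheta_\mu(\tau,b,c),\\
\vartheta_\mu(\tau,b,c+l)&=(-1)^{B(l,p)}\,\expe{\hf B(b,l)}\vartheta_\mu(\tau,b,c),\\
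\vartheta_\mu(\tau+1,b,c+b)&=\expe{-\hf Q(\mu+\hf p)}\vartheta_\mu(\tau,b,c),\\
\vartheta_\mu(-1/\tau,c,-b)&=\frac{(-\I\tau)^{n/2}}{\sqrt{|\Lambda^*/\Lambda|}}\,\expe{\tfrac{Q(p)+r}4}\sum_{\nu\in\Lambda^*/\Lambda}\expe{B(\mu,\nu)}\vartheta_\nu(\tau,b,c).
\end{split}
\end{equation}
Its shadow $\tau_2^2\pa_{\bar\tau}\vartheta_\mu$ is the absolutely convergent series $\vartheta_\mu[\frac\I4\,x\pa_x\Phi,-2]$, where $x\pa_x$ is the Euler operator.
\end{proposition}

\begin{proof}
By a), $\Phi^\tau(x)=(\Phi e^{\frac\pi2Q})(\sqrt{2\tau_2}\,x)\,\expe{-\frac{\tau_1}2Q(x)}$ is a Schwartz function depending smoothly on $\tau$. The series therefore converges and can be differentiated termwise, which gives the shadow since $\pa_{\bar\tau}\tau_2=\frac\I2$.

The first law follows by shifting $k$, and the second from $B(l,k)\equiv\hf B(l,p)$ mod $\IZ$. In the third, each term acquires the factor $\expe{-\hf Q(k)}=\expe{-\hf Q(\mu+\hf p)}$. For the last, use Poisson summation in the form
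\[
\sum_{x\in\Lambda+\beta}f(x)\,\expe{-B(x,\gamma)}=\frac1{\sqrt{|\Lambda^*/\Lambda|}}\sum_{y\in\Lambda^*+\gamma}\mathcal Ff(y)\,\expe{B(y-\gamma,\beta)}
\]
with $f=\Phi^{-1/\tau}$, $\beta=\mu+\hf p+c$ and $\gamma=b-\hf p$. Multiplied by $\expe{\hf B(c,b-p)}$, the left side is $\vartheta_\mu(-1/\tau,c,-b)$. On the right, apply b) and write $y=k+b$ with $k\in\Lambda+\nu+\hf p$. The result follows because
\[
\hf B(c,b-p)+B(k+\hf p,\beta)\equiv\hf B(k,p)+B(c,k+\hf b)+\tfrac14Q(p)+B(\mu,\nu)\mod\IZ.\qedhere
\]
\end{proof}

\subsection{Gaussian kernels}
Let $P\subset V$ be a positive definite $r$-plane, and write $x=x_++x_-$ with $x_+\in P$ and $x_-\in P^\perp$. For $A_1,\dots,A_r\in V$ we put
\begin{equation}\label{defK}
g_x(w)=e^{-\pi Q(w)-2\pi\I B(w,x)},\qquad
K_P(x)=e^{-\pi Q(x_+)}\;\pa_{A_1}\cdots\pa_{A_r}\bigl[g_x(w_-)\bigr]_{w=0},
\end{equation}
where $\pa_A$ is the derivative in $w$ along $A$. Thus $K_P$ is a polynomial in $x$ times $e^{-\pi Q(x_+)}$.

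\begin{proposition}\label{prop:gauss}
The kernel $K_P$ is admissible. So is $\int_{[0,1]^r}m(s)K_{P_s}\,\de s$, for any continuous function $m$ and any continuous family $P_s$ of positive definite $r$-planes.
\end{proposition}

\begin{proof}
The form $Q(x_+)-Q(x_-)$ is positive definite, and $K_Pe^{\frac\pi2Q}$ is a polynomial times $e^{-\frac\pi2(Q(x_+)-Q(x_-))}$. This proves a). By compactness, the resulting Gaussian bound on each derivative is uniform in $s$. The integral therefore satisfies a), and by Fubini's theorem it inherits b) from the $K_{P_s}$.

It remains to check b) for $K_P$. Let $\varphi_\tau(x)=e^{-\pi\I\bar\tau Q(x_+)-\pi\I\tau Q(x_-)}$. The one-dimensional Gaussian integral gives $\mathcal F\varphi_{-1/\tau}=\kappa\,\varphi_\tau$, with $\kappa=(\I\bar\tau)^{r/2}(-\I\tau)^{(n-r)/2}$. For $w\in P^\perp\otimes\IC$, the kernel $G_w(x)=e^{-\pi Q(x_+)}g_x(w)$ satisfies
\[
G_w^\tau(x)=e^{-\pi Q(w)}\,\expe{-\sqrt{2\tau_2}\,B(w,x)}\varphi_\tau(x).
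\]
Put $\zeta=\tau/|\tau|$, so that $\zeta^2=1+2\I\tau\tau_2/|\tau|^2$. Since $\operatorname{Im}(-1/\tau)=\tau_2/|\tau|^2$, we get for real $w$
\[
\mathcal FG_w^{-1/\tau}(y)=\kappa\,e^{-\pi Q(w)}\,\varphi_\tau\!\left(y+\tfrac{\sqrt{2\tau_2}}{|\tau|}\,w\right)=\kappa\,G^\tau_{\zeta w}(y).
\]
Differentiating at $w=0$ along $(A_1)_-,\dots,(A_r)_-$ gives $\mathcal FK_P^{-1/\tau}=\kappa\zeta^rK_P^\tau$. Finally $\zeta=\I(-\I\tau)^{1/2}(\I\bar\tau)^{-1/2}$, so $\kappa\zeta^r=\I^r(-\I\tau)^{n/2}$.
\end{proof}

\section{Derivatives of the double error function}\label{sec:error}

In this section and the next, $r=2$. We compute two derivatives of $E_2$. The one with respect to its vectors is the heart of the proof, while the one with respect to $x$ gives the shadow.

For a time-like vector $C$ and $u=B(C,x)/\sqrt{Q(C)}$, let
\[
E_1(C;x)=\Erf(\sqrt\pi\,u)=\int_\IR\sign(\eta)\,e^{-\pi(\eta-u)^2}\de\eta,\qquad\psi(C;x)=u\,e^{-\pi u^2}.
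\]
We write $C_{j\perp k}$ for the projection of $C_j$ on $C_k^\perp$, with the convention $C_{j'}=C_j'$.

\begin{definition}\label{def:E2}
If $C_1,C_2$ span a positive definite two-plane $P$, the \emph{double error function} is
\[
E_2(C_1,C_2;x)=\int_P\sign B(C_1,\xi)\,\sign B(C_2,\xi)\,e^{-\pi Q(\xi-x_+)}\,\de\xi .
\]
\end{definition}

This is the definition in \cite[(6.1)]{ABMP}. We check in Remark~\ref{rk:def} that it agrees with the one by contour integrals in \cite[\S3]{ABMP}.

Let $\Delta$ be the Gram determinant of $C_1,C_2$. In the coordinates $y_j=B(C_j,\xi)$ on $P$,
\begin{equation}\label{E2rho}
E_2(C_1,C_2;x)=\int_{\IR^2}\sign(y_1)\sign(y_2)\,\rho(y)\,\de y,\qquad\rho(y)=\Delta^{-1/2}e^{-\pi Q(\xi-x_+)}.
\end{equation}
For $v\in\IR^2$ put $C_v=v_1C_1+v_2C_2$. Since $v\cdot y=B(C_v,\xi)$, a Gaussian integral over $P$ gives $\int\rho(y)\,\expe{-v\cdot y}\de y=g_x(C_v)$. Hence
\begin{equation}\label{rho}
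\rho(y)=\int_{\IR^2}g_x(v_1C_1+v_2C_2)\,\expe{v\cdot y}\de v .
\end{equation}

\begin{proposition}\label{prop:der}
The function $E_2$ has the following properties.
\begin{itemize}
\item[i)] For any $A_1,A_2\in V$, the function $E_2(C_1+s_1A_1,C_2+s_2A_2;x)$ is smooth in $s$ near $0$, and
\[
\pa_{s_1}\pa_{s_2}E_2(C_1+s_1A_1,C_2+s_2A_2;x)\big|_{s=0}=-\frac{K_P(x)}{\pi^2\sqrt\Delta}\,.
\]
\item[ii)] $x\pa_xE_2(C_1,C_2;x)=2\psi(C_1;x)\,E_1(C_{2\perp1};x)+2\psi(C_2;x)\,E_1(C_{1\perp2};x)$.
\end{itemize}
\end{proposition}

\begin{proof}
Both parts use $\int_\IR\sign(t)f'(t)\,\de t=-2f(0)$, valid for Schwartz functions $f$.

i) Replace $C_j$ by $C_j+s_jA_j$. For small $s$ the Gram matrix stays positive definite, so $v\mapsto g_x(C_v)$ is a Schwartz function depending smoothly on $s$. The same then holds for $\rho$, and we may differentiate under the integrals in \eqref{E2rho} and \eqref{rho}. Acting on $g_x(C_v)$, the operator $\pa_{s_j}$ becomes $v_j\pa_{A_j}$. Thus at $s=0$
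\[
\pa_{s_1}\pa_{s_2}\rho=\frac{\pa_{y_1}\pa_{y_2}h}{(2\pi\I)^2},\qquad\text{where}\quad h(y)=\int_{\IR^2}(\pa_{A_1}\pa_{A_2}g_x)(C_v)\,\expe{v\cdot y}\de v .
\]
Integrating against the two signs gives $\pa_{s_1}\pa_{s_2}E_2=-h(0)/\pi^2$. Now $h(0)$ is obtained by applying $\pa_{A_1}\pa_{A_2}$ at $w=0$ to
\[
\int_{\IR^2}g_x(C_v+w)\,\de v=\Delta^{-1/2}\int_Pg_x(\xi+w_-)\,\de\xi=\Delta^{-1/2}\,e^{-\pi Q(x_+)}\,g_x(w_-).
\]
By \eqref{defK}, $h(0)=\Delta^{-1/2}K_P(x)$.

ii) This formula is in \cite{ABMP}, and the argument is that of \cite{Naz}. Let $a_j=B(C_j,x)$. The density $\rho$ depends on $x$ and $y$ only through $y-a$, so $x\pa_x\rho=-a_1\pa_{y_1}\rho-a_2\pa_{y_2}\rho$. The first term contributes $2a_1\int\sign(y_2)\rho(0,y_2)\,\de y_2$ to $x\pa_xE_2$. Parametrize the line $y_1=0$ by $\xi=\eta N$, with $N=C_{2\perp1}/\sqrt{Q(C_{2\perp1})}$. Then
\[
y_2=\eta\sqrt{\Delta/Q(C_1)},\qquad Q(\xi-x_+)=a_1^2/Q(C_1)+\bigl(\eta-B(N,x)\bigr)^2,
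\]
so this contribution equals $2\psi(C_1;x)E_1(C_{2\perp1};x)$. The second term is symmetric.
\end{proof}

\begin{remark}\label{rk:def}
This remark only reconciles the two definitions of $E_2$ and is not used later. Write $x_+=\omega_1C_1+\omega_2C_2$, $\sigma_j=\sign\omega_j$ and $a_j=B(C_j,x)$. In these coordinates, the function defined in \cite[Defs.~3.1, 3.2, 3.14]{ABMP} is the continuous extension from $\omega_1\omega_2\neq0$ of
\[
\widetilde E_2=M_2+\sigma_1\bigl[E_1(C_2;x)-\sign a_2\bigr]+\sigma_2\bigl[E_1(C_1;x)-\sign a_1\bigr]+\sign a_1\sign a_2,
\]
where $M_2=-\pi^{-2}\int_{\IR^2-\I\omega}g_x(C_v)\,\frac{\de v}{v_1v_2}$. On this contour we have the absolutely convergent representation $\frac{\I}{\pi v_j}=\int_\IR(\sign y_j-\sigma_j)\,\expe{v_jy_j}\de y_j$. Insert it, exchange the integrals, and shift $v$ back to $\IR^2$. By \eqref{rho},
\[
M_2=\int_{\IR^2}(\sign y_1-\sigma_1)(\sign y_2-\sigma_2)\,\rho(y)\,\de y=E_2-\sigma_1E_1(C_2;x)-\sigma_2E_1(C_1;x)+\sigma_1\sigma_2 .
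\]
Hence $\widetilde E_2-E_2=(\sign a_1-\sigma_1)(\sign a_2-\sigma_2)$. One of these factors vanishes, because $a_1\omega_1+a_2\omega_2=Q(x_+)>0$.
\end{remark}

\section{Theta series of signature $(2,n-2)$}\label{sec:conf}

We can now prove the two theorems of \cite{ABMP}. The kernel $\Phi_2$ in \eqref{Phi} is bounded by $1$ and vanishes outside the closed cone
\[
\cS=\{x\in V:\ B(C_j,x)\,B(C_j',x)\le0\ \text{ for all } j\}.
\]
Both theorems rest on the single condition
\begin{equation}\label{neg}
Q(x)<0\quad\text{for all }x\in\cS\setminus\{0\}.
\end{equation}

\subsection{The holomorphic series}
Let $G$ be the Gram matrix of $C_1,C_1',C_2,C_2'$, indexed by $1,1',2,2'$, and let $(D_{ij})$ be its matrix of cofactors. Let $\mathrm M$ be obtained from $(D_{ij})$ by setting $D_{11'}=D_{1'1}$ and $D_{22'}=D_{2'2}$ to zero. The hypotheses of \cite[Thm.~4.1]{ABMP} are
\begin{equation}\label{hyp}
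\begin{gathered}
Q(C_1),\ Q(C_1'),\ Q(C_2),\ Q(C_2')>0,\qquad\det G>0,\\
D_{11'},\ D_{22'}\ge0,\qquad\mathrm M\ \text{is negative definite}.
\end{gathered}
\end{equation}
As in \cite{ABMP}, holomorphy of $\vartheta_\mu$ refers to $\tilde\vartheta_\mu(\tau,z)=\expe{\hf B(b,z)}\vartheta_\mu(\tau,b,c)$, where $z=b\tau-c$. The \emph{walls} are the loci $B(C,k+b)=0$, with $C$ one of the four vectors and $k\in\Lambda+\mu+\hf p$.

\begin{theorem}\label{thm:conv}
The conditions \eqref{hyp} imply \eqref{neg}. Whenever \eqref{neg} holds, $\vartheta_\mu[\Phi_2,0]$ converges absolutely and is holomorphic in $\tau$ and $z$ away from the walls.
\end{theorem}

\begin{proof}
The first part rearranges the computation in \cite{ABMP}. Since $\det G>0$, the four vectors are a basis of a non-degenerate subspace $U$ with an even number of positive directions. This number is not zero, so it is two, and $U^\perp$ is negative definite. Write $x=u+u'$ with $u\in U$ and $u'\in U^\perp$, and let $X$ be the row vector with entries $X_i=B(C_i,x)$. Then $Q(u)=XG^{-1}X^t$, so
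\[
(\det G)\,Q(x)=X\mathrm MX^t+2D_{11'}X_1X_{1'}+2D_{22'}X_2X_{2'}+(\det G)\,Q(u').
\]
For $x\in\cS$ all four terms are $\le0$. The first and the last both vanish only if $x=0$. This proves \eqref{neg}.

Now assume \eqref{neg} and fix a Euclidean norm on $V$. By compactness of the unit sphere, $Q(x)\le-\epsilon|x|^2$ on $\cS$ for some $\epsilon>0$ (compare \cite[Thm.~2.1]{WR}). We have
\[
\tilde\vartheta_\mu[\Phi_2,0](\tau,z)=\sum_{k\in\Lambda+\mu+\frac12p}\Phi_2(k+b)\,\expe{\hf B(k,p)-\tfrac\tau2Q(k)-B(k,z)},
\]
and the non-zero terms satisfy $Q(k)\le-\epsilon|k|^2+O(|k|+1)$. With the coefficients $\Phi_2(k+b)$ held fixed, the series thus converges absolutely and locally uniformly to a holomorphic function of $(\tau,z)\in\IH\times(V\otimes\IC)$. These coefficients do not change as long as $b$ moves without meeting a wall.
\end{proof}

\subsection{The modular completion}

\begin{theorem}\label{thm:mod}
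Assume \eqref{neg}, which holds in particular under \eqref{hyp}.
\begin{itemize}
\item[i)] The four pairs of vectors in \eqref{Phihat} span positive definite two-planes, so $\widehat\Phi_2$ is defined. If $x$ is orthogonal to none of the four vectors, then $\widehat\Phi_2(tx)\to\Phi_2(x)$ as $t\to+\infty$.
\item[ii)] The series $\vartheta_\mu[\widehat\Phi_2,0]$ converges absolutely and is a vector-valued Jacobi form of weight $(\frac n2,0)$, satisfying \eqref{laws} with $r=2$.
\item[iii)] Its shadow is $\vartheta_\mu[\Psi_2,-2]$, where
\[
\begin{split}
\Psi_2(x)=\frac\I8\Bigl\{&\psi(C_1;x)\bigl[E_1(C_{2\perp1};x)-E_1(C_{2'\perp1};x)\bigr]\\
+\,&\psi(C_2;x)\bigl[E_1(C_{1\perp2};x)-E_1(C_{1'\perp2};x)\bigr]\\
+\,&\psi(C_1';x)\bigl[E_1(C_{2'\perp1'};x)-E_1(C_{2\perp1'};x)\bigr]\\
+\,&\psi(C_2';x)\bigl[E_1(C_{1'\perp2'};x)-E_1(C_{1\perp2'};x)\bigr]\Bigr\}.
\end{split}
\]
\end{itemize}
\end{theorem}

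\begin{proof}
For $s\in[0,1]^2$ let $C_j(s)=(1-s_j)C_j+s_jC_j'$. Let $P_s$ be the span of $C_1(s),C_2(s)$ and $\Delta_s$ their Gram determinant.

i) Two real numbers have a vanishing convex combination exactly when their product is $\le0$. Therefore
\begin{equation}\label{union}
\cS=\bigcup_sP_s^\perp .
\end{equation}
By \eqref{neg}, each $P_s^\perp$ is negative definite. Its dimension is at least $n-2$, hence exactly $n-2$, so $P_s$ is a positive definite two-plane. The corners of the square give the four planes in question. The limit follows by dominated convergence, after shifting $\xi$ by $tx_+$ in Definition~\ref{def:E2}.

ii) Apply Proposition~\ref{prop:der}\,i) at each point of the square, with $A_j=C_j'-C_j$. The fundamental theorem of calculus gives, for every $x\in V$,
\begin{equation}\label{key}
\widehat\Phi_2(x)=\frac14\int_{[0,1]^2}\pa_{s_1}\pa_{s_2}E_2\bigl(C_1(s),C_2(s);x\bigr)\,\de s=-\frac1{4\pi^2}\int_{[0,1]^2}\frac{K_{P_s}(x)}{\sqrt{\Delta_s}}\,\de s .
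\end{equation}
So $\widehat\Phi_2$ is admissible by Proposition~\ref{prop:gauss}, and Proposition~\ref{prop:poisson} applies.

iii) Proposition~\ref{prop:der}\,ii), applied to the four terms of \eqref{Phihat}, gives $\frac\I4\,x\pa_x\widehat\Phi_2=\Psi_2$. The claim follows from Proposition~\ref{prop:poisson}.
\end{proof}

\begin{remark}
Carrying out the derivatives in \eqref{defK} gives
\[
-\frac{K_P(x)}{4\pi^2}=\Bigl[B(A_1,x_-)\,B(A_2,x_-)+\frac1{2\pi}B\bigl((A_1)_-,(A_2)_-\bigr)\Bigr]e^{-\pi Q(x_+)} .
\]
Up to conventions, the integrand of \eqref{key} is thus the pull-back of the Kudla--Millson form to the square, which is the link with \cite{Kud}.
\end{remark}

\section{Extension to arbitrary signature}\label{sec:gen}

This section is not needed for the theorems above. We note that the proof does not depend on $r=2$, and then express \eqref{neg} by finitely many inequalities.

\subsection{The completed series}
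Let $V$ have signature $(r,n-r)$ and take $r$ pairs of vectors $C_j,C_j'$. Define $\cS$, $P_s$, $\Delta_s$ and $C(s)=(C_1(s),\dots,C_r(s))$ as before, now for $s\in[0,1]^r$. Define $E_r$ as in Definition~\ref{def:E2} with $r$ signs, and put
\[
\Phi_r(x)=2^{-r}\prod_{j=1}^r\bigl[\sign B(C_j,x)-\sign B(C_j',x)\bigr],\qquad
\widehat\Phi_r(x)=2^{-r}\!\!\sum_{s\in\{0,1\}^r}\!\!(-1)^{s_1+\dots+s_r}E_r(C(s);x).
\]
We obtain the following form of the results of \cite{Naz,FK1}.

\begin{theorem}
If \eqref{neg} holds, then $\vartheta_\mu[\Phi_r,0]$ converges absolutely and is holomorphic away from the walls, while $\vartheta_\mu[\widehat\Phi_r,0]$ converges absolutely and satisfies \eqref{laws}.
\end{theorem}

\begin{proof}
The second half of the proof of Theorem~\ref{thm:conv} applies unchanged. By \eqref{union}, each $P_s$ is a positive definite $r$-plane. In the proof of Proposition~\ref{prop:der}\,i), each of the $r$ variables contributes a factor $-2/(2\pi\I)=\I/\pi$. Hence
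\[
\pa_{s_1}\cdots\pa_{s_r}E_r(C(s);x)=(\I/\pi)^r\,\Delta_s^{-1/2}K_{P_s}(x),
\]
and $\widehat\Phi_r=(2\pi\I)^{-r}\int_{[0,1]^r}\Delta_s^{-1/2}K_{P_s}\,\de s$. Propositions~\ref{prop:gauss} and \ref{prop:poisson} finish the proof.
\end{proof}

\subsection{Incidence conditions}
Call $C(s)$ \emph{positive} if its Gram matrix is positive definite. By \eqref{union}, condition \eqref{neg} holds exactly when $C(s)$ is positive for all $s\in[0,1]^r$. This is the `good position' of \cite{FK1}, where the problem of expressing it by incidence relations is left aside. If $C(s)$ is positive, let $W_j(s)$ be the orthogonal complement of the vectors $C_i(s)$ with $i\neq j$. Let $N_j,N_j'$ be the projections of $C_j,C_j'$ on $W_j(s)$, and set $\beta_j(s)=B(N_j,N_j')$.

\begin{proposition}
Condition \eqref{neg} holds if and only if, at every vertex $s\in\{0,1\}^r$, the tuple $C(s)$ is positive and $\beta_j(s)\ge0$ for all $j$.
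\end{proposition}

\begin{proof}
The space $W_j(s)$ does not depend on $s_j$ and has signature $(1,n-r)$. Two time-like vectors in it are therefore never orthogonal. As $s_j$ varies, $C(s)$ is positive exactly when $(1-s_j)N_j+s_jN_j'$ is time-like.

If all $C(s)$ are positive, then $B(N_j,(1-t)N_j+tN_j')$ is positive at $t=0$ and has no zero in $[0,1]$. Hence $\beta_j>0$.

Conversely, suppose by induction on $j$ that $C(s)$ is positive whenever $s_j,\dots,s_r\in\{0,1\}$. Fix $s_{j+1},\dots,s_r\in\{0,1\}$ and let $s_1,\dots,s_{j-1}$ range over $[0,1]$. The vectors $N_j,N_j'$ stay time-like, so the continuous function $\beta_j$ has no zero. It is $\ge0$ at a vertex, hence positive throughout. All convex combinations of $N_j$ and $N_j'$ are then time-like, so $C(s)$ is positive for every $s_j\in[0,1]$.
\end{proof}

\begin{remark}
For $r=2$ the vertex conditions say that the four pairs in \eqref{Phihat} span positive definite two-planes, and that
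\[
B(C_{2\perp1},C_{2'\perp1}),\quad B(C_{1\perp2},C_{1'\perp2}),\quad B(C_{2\perp1'},C_{2'\perp1'}),\quad B(C_{1\perp2'},C_{1'\perp2'})\ \ge\ 0 .
\]
For time-like vectors these are the additional hypotheses (4.6) of \cite[Thm.~4.2]{ABMP}. By Theorem~\ref{thm:conv} they follow from \eqref{hyp}. They also suffice on their own for both theorems, in agreement with \cite{Kud,FK2}. A related necessity statement is proved in \cite{Zha}.
\end{remark}

\end{document}
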